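# Infinite cascade of field-induced reconstructions in the Ising-Frenkel-Kontorova nanowire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the exact ground-state phase diagram of the Ising-Frenkel-Kontorova model of a magnetic nanowire, for the anharmonic potentials and parameters with which it was introduced. Earlier numerical work reported two field-driven steps in the magnetization and a second-order thermal transition. We prove that the wire undergoes infinitely many first-order reconstructions at zero temperature. Its magnetization per atom takes the values $0$, then $1-4/q$ for $q=6,7,8,\dots$, and finally $1$. The intermediate phases are crystals of asymmetric trimers, alternately polar and antipolar. We also show that the thermal transition does not survive the thermodynamic limit, and that the effective spin interaction decays exponentially.

## I. Introduction

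A chain of atoms adsorbed on a crystal must reconcile its own bond length with the period of the substrate, and it often does so by reconstructing. If the bonds depend on the spins, a magnetic field can select the outcome. Magnetic control of interatomic distances has been observed in suspended wires [1].

The usual description of this competition is the Frenkel-Kontorova model [2]. For convex bonds its ground states are described by the theory of Aubry and Le Daeron [3]. Nonconvex bonds give further modulated phases, which have mostly been studied numerically [4,5]. Infinite sequences of first-order transitions are known in models with competing couplings [6], and Fisher and Szpilka traced them to convex interactions between domain walls [7]. Lattice distortions can also stabilize plateaus and produce jumps in the magnetization of spin chains [8,9].

Fernández, Santalla, Alvarellos and Rodríguez-Laguna [10] combined these ingredients in the *Ising-Frenkel-Kontorova* (IFK) model. On discretized finite chains they found a dimerized antiferromagnet at zero field, two steep rises of the magnetization separated by a plateau, and a wetting ferromagnet at high field. They suggested that the field-driven transition may be of first order. They also reported a second-order transition at $T_c\approx0.11$ eV, with $\nu\approx2.1$ and $\gamma\approx2.31$, and conjectured that it comes from a long-range effective spin interaction.

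In this work we find the ground states of their model on every field plateau, with no harmonic approximation and no assumption on the period. We know of no earlier exact phase diagram for it. The proof splits bond energies in the spirit of the effective potentials of Griffiths and Chou [4], and adapts the crossing argument of Ref. [3]. All numerical constants are values of elementary functions, and no simulation is used.

Sec. II presents the model, settles the question of the thermal transition and states the phase diagram. The proof occupies Sec. III. Sec. IV interprets the result, and Sec. V lists some open problems.

## II. The Ising-Frenkel-Kontorova model

As in Ref. [10], the film is coherent: atom $i$ stays in the $i$-th substrate cell. Let $u_i\in[-1/2,1/2]$ be its displacement from the center of the cell, and $s_i=\pm1$ its spin. A bond has length $1+x_i$, where $x_i=u_{i+1}-u_i$ is its *stretch*. In units of eV and Å, and up to a constant, the Hamiltonian of Ref. [10] is

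$$
\mathcal H=\sum_i\big[S(u_i)-Hs_i\big]+\sum_{s_i=s_{i+1}}F(x_i)+\sum_{s_i\ne s_{i+1}}A(x_i),\tag{1}
$$

$$
S(u)=4\sin^2\pi u,\qquad F(x)=\kappa e^{-2x},\qquad A(x)=5\big(1-e^{-2.4-6x}\big)^2-5,
$$

with $\kappa=4e^{-2}=0.5413$. We call the two kinds of bonds F and AF. By symmetry we take $H\ge0$.

### A. Transfer operator approach

The arguments in this subsection are standard and hold for all parameter values. The transfer operator has a strictly positive continuous kernel on a compact space, and it is analytic in $\beta=1/T$ and $H$. By the Jentzsch-Perron theorem its leading eigenvalue is simple and isolated, hence analytic [11]. **The free energy is therefore analytic for all $T>0$.**

Let $W$ be the difference between the largest and smallest possible bond energies. The Gibbs measure of an open chain is a Markov chain. Each transition probability is proportional to the Boltzmann factor of the bond times a probability measure $\nu_i$ that does not depend on the starting state. It is thus at least $e^{-\beta W}\nu_i$, so two copies of the chain can be merged at each step with probability $e^{-\beta W}$. Connected correlations of local observables at distance $d$ are then $O(\theta^d)$, with $\theta=1-e^{-\beta W}$, uniformly in the length $N$.

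It follows that the susceptibility obeys $\chi\le C(T)N$, with $C$ locally bounded on $T>0$. This excludes the growth $N^{\gamma/\nu}$, with $\gamma/\nu\approx1.1$, inferred in Ref. [10].

The same estimate holds for the positions when the spins are frozen. Let $\mathcal H_{\rm eff}(s)$ be the spin Hamiltonian obtained by integrating out the positions. Flipping $s_i$ multiplies the weight by a function $g_i(u_{i-1},u_i,u_{i+1})$, which is bounded above and away from zero. Denoting flips by superscripts, for $|i-j|\ge3$ we have

$$
\mathcal H_{\rm eff}(s^{ij})-\mathcal H_{\rm eff}(s^{i})-\mathcal H_{\rm eff}(s^{j})+\mathcal H_{\rm eff}(s)=-T\ln\frac{\langle g_ig_j\rangle}{\langle g_i\rangle\langle g_j\rangle}=O(\theta^{|i-j|}).
$$

For a pair coupling $J_{ij}s_is_j$ the left side equals $\pm4J_{ij}$. The conjectured power-law coupling is thus excluded too.

### B. Phase diagram

All true transitions occur at $T=0$. Let $e_0(H)$ be the minimum energy per atom of the infinite chain. By a *ground state* we mean a typical configuration of an ergodic, translation-invariant measure with energy $e_0$ per atom. Such measures exist by compactness, and periodic minimizers are special cases.

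The phases at intermediate fields are built from two units joined by F bonds. A *monomer* is an up spin near the center of its cell. A *trimer* is a contracted group $\uparrow\downarrow\uparrow$ with one end *pinned* at a cell boundary and the other end *unpinned*. It has two mirror orientations.

**Theorem.** *There are fields $0<H_5<H_6<H_7<\cdots$ with a finite limit $H_\infty$, and $H_\infty-H_q=O(5^{-q})$. For every $H\ge0$ different from the $H_q$, the ground state is unique up to translation and reflection. Its structure and its magnetization per atom $m$ are as follows.*

| Field | $m$ | Structure |
|---|---|---|
| $0\le H<H_5$ | $0$ | Antiferromagnetic dimers, $u_i=(-1)^i\delta$, with $\delta=0.1738$ |
| $H_{q-1}<H<H_q$, $q=6,8,\dots$ | $1-4/q$ | Polar, period $q/2$: equally oriented trimers separated by $(q-6)/2$ monomers |
| $H_{q-1}<H<H_q$, $q=7,9,\dots$ | $1-4/q$ | Antipolar, period $q$: trimers of alternating orientation, with $(q-7)/2$ monomers between unpinned ends and $(q-5)/2$ between pinned ends |
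| $H\ge H_\infty$ | $1$ | Wetting ferromagnet, $u_i=0$ |

The plateaus are thus $0,\frac13,\frac37,\frac12,\frac59,\frac35,\frac7{11},\dots,1$. The critical fields are given by Eq. (17) in terms of finite convex minimizations.

## III. Ground-state calculations

We first show that a ground state is either the dimer crystal or a sequence of monomers and trimers. We then find the optimal sequence.

### A. Clusters and blocks

Every ground state has the following property.

**(G)** *Replacing a finite string of atoms by another one, of any length, cannot lower $\mathcal H-e_0N$.*

Otherwise an open set of patterns would allow a fixed gain, and by ergodicity these patterns would have positive frequency. Improving disjoint occurrences in a long stretch and repeating the result periodically would give an energy per atom below $e_0$.

Call a bond *tight* if it is AF and $x<0$, and a *joint* otherwise. Joints cut the chain into *clusters*, along which $u_i$ decreases. Clusters are finite, because the mean stretch is zero. F bonds cut the chain into *blocks*, which are unions of clusters with alternating spins.

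The *retraction* of a cluster is $u_{\rm first}$ at its left end and $-u_{\rm last}$ at its right end. The stretch of a joint is the sum of the two retractions that meet there.

Write $B(c)=-A(-c)$ for the binding energy at contraction $c$, so that

$$B=10y-5y^2,\qquad B'=60y(1-y),\qquad y=e^{6c-2.4}.$$

The function $B$ is convex for $c<0.4-\frac16\ln2\approx0.284$ and concave beyond. Put $\alpha=B(0)=0.8660$. The tension of an AF joint lies between $0$ and $A'(0)<4.95$.

**Lemma 1.** *In a ground state all retractions exceed $-0.08$. Those at F bonds exceed $-0.02$.*

*Proof.* Suppose a right end has retraction $-p<0$, so that all atoms of its cluster have $u\ge p$. Translate the cluster to the left by $p$. The substrate energy falls by at least $S(p)$, and the right joint gains at most $\alpha$. The left joint keeps $x\ge-1/2$. It gains at most $\kappa(e-1)$ if it is F, and nothing if it is AF. Hence $S(p)<1.8$ and $p<1/4$.

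Let $\bar p$ be the supremum of such $p$ over left and right ends. An infinitesimal translation gives

$$S'(p)\le t+2\kappa e^{2(\bar p-p)},$$

where $t$ is the tension of the right joint. Letting $p\to\bar p$ yields $S'(\bar p)<6.04<S'(0.08)$. If the right joint is F, then $t<0$ and $S'(p)<1.28<S'(0.02)$. ∎

Since $A$ is concave for $x\ge-0.16$, an AF joint satisfies

$$A(a+b)\ge\psi(a)+\psi(b),\qquad \psi(a)=\tfrac12A(2a)<0.\tag{2}$$

We will assign $\psi$ to each end of a cluster. Accordingly, let $R(u)=S(u)+\psi(u)$ on $[-0.08,1/2]$.

### B. Elementary bounds

The maximum of $B(c)-tc$ over $c\ge0$ lies at $c=0$ or at $y=(1+\sqrt{1-t/15})/2$. Thus

$$B(c)\le\min\{3.24+4.5c,\ \ 2.66+6c,\ \ 1.65+8.7c,\ \ \alpha+10.9c\}.\tag{3}$$

By convexity and evaluation at the endpoints,

$$B(c)\le\alpha+8.7c\ \text{ on }[0,0.21],\qquad B'>13\ \text{ on }[0.21,0.336].\tag{4}$$

We have $S(v)\ge37.5v^2$ for $|v|\le0.12$. For $0\le t\le8.5$, the minimum of $S(v)-t|v|$ lies in that range or at $|v|=1/2$. Therefore

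$$S(v)\ge t|v|-t^2/150\qquad(0\le t\le8.5).\tag{5}$$

With $y=e^{-2.4-12u}$ we have $R''=8\pi^2\cos2\pi u-720y(1-2y)$. This increases on $[-0.08,0]$, is positive on $[0,0.2]$, decreases on $[0.2,0.25]$ and is negative afterwards. So $R$ is concave, then convex, then concave. The minimum of $R(u)-tu$ on an interval is thus at an endpoint or at the single stationary point of the convex part. We need these values:

| $u$ | $-0.08$ | $0$ | $0.22$ | $0.24$ | $0.25$ | $0.33$ | $0.44$ | $0.5$ |
|---|---|---|---|---|---|---|---|---|
| $R$ | $-0.797$ | $-0.433$ | $1.593$ | $1.849$ | $1.977$ | $2.955$ | $3.857$ | $3.999$ |

For $t=6$ and $t=8.7$ the stationary values are $-0.451$ at $u\approx0.032$ and $-0.624$ at $u\approx0.094$. Hence

$$R(u)\ge6u-0.46,\qquad R(u)\ge8.7u-0.63.\tag{6}$$

The derivative $R'(u)=S'(u)+A'(2u)$ is less than $13$. Indeed, it is at most $A'(-0.16)$ for $u\le0$, at most $S'(0.215)+A'(0.4)$ on $[0,0.215]$, and at most $4\pi+A'(0.43)$ beyond. Also, $R'>4.5$ on $[0,0.44]$, as the endpoints show.

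Next we bound an end atom of retraction $u$ together with its tight bond. For $u\ge w$,

$$R(u)-B(u-w)\ge L(w):=-1.51+\begin{cases}4.5\,w,&w\ge0,\\13\,w,&w\le0.\end{cases}\tag{7}$$

To see this, take first $w=0$. On $[0,0.21]$ the bound follows from (4) and (6). On $[0.21,0.336]$ the function $R-B$ decreases. On $[0.336,1/2]$ it is convex, since $-B''>88$ and $R''>-81$, and its minimum is $-1.504$ at $u\approx0.363$.

For $w<0$, compare with this case at $\min(u-w,1/2)$, using $R'<13$ and the decrease of $B$ beyond $1/2$. For $w>0$ and $u\le0.44$, compare with it at $u-w$, using $R'>4.5$. For $w>0$ and $u\ge0.44$, combine $R(u)-4.5u>1.74$ with (3).

### C. Excess energy of a cluster

Let $\delta$ be the root of $R'(\delta)=B'(2\delta)=:t_0$ in $(0.17,0.18)$. It is unique, since the left side increases and the right side decreases there. The dimer crystal has energy $e_D=R(\delta)-B(2\delta)/2$ per atom, so $e_0\le e_D$. The values are

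$$\delta=0.1738,\qquad t_0=11.82,\qquad R(\delta)=1.0226,\qquad -1.2955<e_D<-1.2954.$$

Consider a cluster of $n$ atoms with retractions $a,a'\ge-0.08$. Let $E$ be the sum of its substrate and tight-bond energies. Its *excess* is

$$\Delta=E+\psi(a)+\psi(a')-ne_D.$$

**One atom.** Maximizing over $\cosh6c$ gives $B''(c)+B''(-c)\le45+1440e^{-4.8}<57$. Thus $\psi(u)+\psi(-u)\ge-\alpha-57u^2$. Since $|u|\le0.08$, we get $\Delta>0.30$.

**Two atoms.** Here $\Delta=R(a)+R(a')-B(c)-2e_D$, with $c=a+a'$.

- If $c\le0.21$, Eqs. (4) and (6) give $\Delta>0.46$.
- If $a\ge0.33$, then $R(a)-6a>0.97$. Eqs. (3) and (6) give $\Delta>0.44$. The same holds for $a'$.
- Otherwise, $B(c)$ lies below its tangent at $2\delta$, because it does so at $c=0.21$ and is convex and then concave.

In the last case,

$$\Delta\ge r(a)+r(a'),\qquad r(a)=R(a)-R(\delta)-t_0(a-\delta).\tag{8}$$

The function $r$ decreases up to $\delta$, increases on $[\delta,0.25]$, and is concave afterwards. We have $r(0)>0.59$, $r(0.22)>0.024$, $r(0.24)>0.043$ and $r(0.33)>0.08$. So $\Delta\ge0$ for every dimer, with equality only for $a=a'=\delta$.

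For $0.25\le a\le0.33$ we also have $R(a)-8.7a>-0.2$. Eqs. (3) and (6) then give

$$\Delta>0.11\qquad(0.25\le a\le0.33).\tag{9}$$

**Three atoms.** Let $w$ be the middle displacement. By (7) and (5),

$$\Delta+3e_D\ge S(w)+L(w)+L(-w)\ge-3.502,$$

so $\Delta>0.38$. Suppose that one contraction, say the left one, is at most $0.21$. Then (4) and (6) allow us to replace $L(w)$ by $8.7w-0.63-\alpha$. Applying (5) with $t=4.3$ gives $\Delta>0.75$.

**Four or more atoms.** Use (7) for the two outer bonds and $B\le\alpha+10.9c$ for the others, whose contractions add up to $u_2-u_{n-1}$. Dropping the remaining substrate terms gives

$$\Delta+ne_D\ge-\alpha(n-3)+\sum_{w\in\{u_2,\,-u_{n-1}\}}\big[S(w)+L(w)-10.9w\big].$$

By (5) each bracket exceeds $-1.784$. Hence $\Delta>0.74$.

All excesses are therefore nonnegative. By (2), **a ground state without F bonds is the dimer crystal.**

### D. Shape of a trimer

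Let $\tau$ be the minimum excess of a three-atom cluster, allowing zero contractions. The trial positions $(0.5,\,0.113,\,-0.23)$ have $E=-3.3198$ to four decimals, which gives $\tau<0.54$.

**Lemma 2.** *Consider a three-atom cluster with $\Delta<0.73$ that locally minimizes $E+f_1(a')+f_2(a)$. Assume that either $f_1=f_2=\psi$, or $f_k(a)=\rho_ke^{-2a}$ with $0<\rho_k\le0.57$. Then, up to reflection, its positions are $(1/2,w,-a)$ with*

$$0\le w<0.115,\qquad 0.22<a<0.41.$$

*In the second case, $w+a>0.34$ as well.*

*Proof.* Write the positions as $(a',w,-a)$, reflected so that $w\ge0$. Both contractions, $c_1=a'-w$ and $c_2=w+a$, exceed $0.21$ by Sec. III C. In particular $a,a'>-0.08$.

If $a=1/2$, then $B'(c_2)<-80$, and decreasing $a$ lowers the energy. So $a<1/2$, and force balance gives

$$B'(c_2)=S'(a)+f_2'(a)<13,\qquad B'(c_1)=B'(c_2)-S'(w).$$

By (4), both contractions exceed $c_0=0.336$. In the second case both tensions are below $4\pi<B'(0.34)$, so we may take $c_0=0.34$.

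Since $c_0<c_1\le1/2-w$, we have $B'(1/2-w)+S'(w)<13$. The left side increases with $w$ on the allowed range $w<0.164$, and exceeds $13$ at $w=0.115$. Thus $w<0.115$ and $a>0.22$. Moreover $B'(c_2)>-1>B'(0.41)$, so $a\le c_2<0.41$.

Suppose now that $a'<1/2$. The second derivative of the energy under a rigid translation is at most

$$8\pi^2\cos(2\pi w)\,(1+2\cos2\pi c_0)+f_1''(a')+f_2''(a).$$

In the first case every term is negative. In the second case the first term is below $-4.2$, while the others add up to at most $2.28(e^{-0.68}+e^{-0.44})<2.7$. Either way the cluster is not a local minimum. ∎

In particular, $\tau$ is attained by a trimer with retractions $1/2$ and $a_*>0.22$.

### E. Only monomers and trimers survive

Consider a ground state with F bonds, so that all blocks are finite. Take a block of $n$ atoms with zero-field internal energy $E$ and end retractions $a_1,a_2$. Its two bounding F bonds have energies $\rho_ke^{-2a_k}$, where $0.19<\rho_k<0.57$ by Lemma 1. By (2),

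$$Q:=E-ne_D+\sum_{k=1,2}\rho_ke^{-2a_k}\ \ge\ \sum_{\rm clusters}\Delta+\varphi_1(a_1)+\varphi_2(a_2),\tag{10}$$

where $\varphi_k(a)=\rho_ke^{-2a}-\psi(a)$ is positive and decreasing.

If $n$ is even, the block carries no magnetization and its neighbors have opposite spins. Deleting it removes at least $Q>0$ from $\mathcal H-e_0N$ and creates an AF bond of negative energy. This contradicts (G).

So all blocks are odd. Since they are joined by F bonds, they all have the same magnetization $\pm1$. It is $+1$ for $H>0$, or else a global spin flip would lower the energy. For $H=0$ we may assume this sign.

Let $n\ge3$. Replace the block by the trimer of excess $\tau$, with its pinned end on side 2, where the sides may be labeled either way. The magnetization is unchanged and $e_0\le e_D$, so (G) requires

$$Q\le\tau+\varphi_1(0.22)+\varphi_2(1/2).\tag{11}$$

For $a\ge0.22$ we have $\varphi_1(0.22)-\varphi_1(a)\le G(a)$, where

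$$G(a)=0.57\,(e^{-0.44}-e^{-2a})+\psi(a)-\psi(0.22).$$

This function is increasing. At $a=0.24,\ 0.25,\ 0.33,\ 0.5$ it is less than $0.022,\ 0.032,\ 0.097,\ 0.189$, respectively. Eqs. (10) and (11) now give

$$\sum\Delta\le\tau+G(1/2)<0.73 .$$

By Sec. III C, the block has no cluster of four or more atoms and fewer than three odd clusters. By parity it has exactly one odd cluster. Any other cluster is a dimer with $\Delta<0.43$, so it obeys (8) and has both retractions in $(0,0.33)$.

Suppose that there is a dimer. Then the block ends in a dimer on some side, which we label 1.

*Case 1: the odd cluster has three atoms.* Its excess is at least $\tau$. The terminal dimer has $\Delta>\varphi_1(0.22)-\varphi_1(a_1)$. This is clear for $a_1<0.22$. On $[0.22,0.24]$ and $[0.24,0.25]$ it follows from (8), and on $[0.25,0.33]$ from (9), by comparison with the values of $G$. Thus (10) contradicts (11).

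*Case 2: the odd cluster is a single atom.* For its joints with the adjacent dimers we replace (2) by

$$A(a+b)\ge-10e^{-2.4-6a-6b}\ge-e^{-12a}-0.206\,e^{-12b}.$$

Here $a$ belongs to the dimer and $b=\pm u$ to the single atom.

By (8), each adjacent dimer then contributes to (10) at least

$$r(a)-\psi(a)-e^{-12a}>-0.09\qquad(0\le a\le0.33).$$

To check this, note that the third derivative, $1728e^{-12a}-16\pi^3\sin2\pi a$, changes sign once. The function is therefore concave, convex and concave. It is positive at both endpoints, and its interior minimum is $-0.085$ at $a\approx0.136$.

The single atom contributes at least

$$S(u)-0.412\cosh12u-e_D\ge-0.412-e_D\qquad(|u|\le0.08).$$

If it ends the block, its F bond has energy greater than $\varphi_2(1/2)$. Altogether,

$$Q>0.70+\varphi_1(0.33)+\varphi_2(1/2).$$

This contradicts (11), because $\tau+G(0.33)<0.64$.

Hence **every block is an up monomer or an $\uparrow\downarrow\uparrow$ trimer**, and Lemma 2 applies to each trimer. If there are no trimers, convexity of $F$ shows that the ground state is $u_i=0$, with energy $\kappa-H$ per atom.

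### F. Ordering of the trimers

Cut the chain at the pinned atoms, sharing each of them equally between its two sides. Each *segment* contains a possibly empty run of monomers between two facing trimer ends. When such an end is unpinned, the body of its trimer belongs to the segment. Since the pinned positions are fixed, different segments do not interact.

Let the facing ends occupy sites $\ell<\ell'$. Set $\epsilon,\epsilon'=0$ for a pinned end and $1$ for an unpinned end, and label the ends by

$$\lambda=2\ell-\epsilon,\qquad \lambda'=2\ell'+\epsilon'.$$

Let $\Phi(\lambda,\lambda')$ be the minimum zero-field energy of the segment, less $\kappa$ per atom. The minimum is taken over $|u|\le0.08$ for monomers, and over

$$0\le w\le0.115,\qquad 0.22\le a\le0.41,\qquad w+a\ge0.34$$

for trimers. These ranges contain all ground states.

The energy is strictly convex on this convex set. The F bonds and the monomer terms are convex, the latter strictly. The Hessian of a trimer is at least $331\dot w^2-67\dot a^2+99(\dot w+\dot a)^2$, which is positive definite. So the minimizer is unique. Its monomers satisfy force balance, since the F tensions are smaller in size than $1.5<S'(0.08)$.

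**Lemma 3.** *For nested segments, $\lambda_2<\lambda_1$ and $\lambda_1'<\lambda_2'$,*

$$\Phi(\lambda_1,\lambda_1')+\Phi(\lambda_2,\lambda_2')>\Phi(\lambda_1,\lambda_2')+\Phi(\lambda_2,\lambda_1').$$

*Proof.* Let $u$ and $v$ be the inner and outer minimizers. A pinned end is more retracted than an unpinned end, which is more retracted than a monomer. Hence $u<v$ at site $\ell_1$ and $u>v$ at site $\ell_1'$. Between them there is a bond with $u_i<v_i$ and $u_{i+1}\ge v_{i+1}$.

Exchange the parts to the right of this bond. The result is a pair of admissible configurations for the right side of the inequality. The total energy changes by

$$\kappa\,(e^{2u_i}-e^{2v_i})(e^{-2v_{i+1}}-e^{-2u_{i+1}})\le0 .$$

If this vanishes, then $u_{i+1}=v_{i+1}$, and site $i+1$ is a monomer. The exchange alters only its left neighbor, which destroys force balance. The new configurations are then not minimizers, so the inequality is still strict. ∎

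By translation and reflection symmetry, $\Phi$ depends only on $j=\lambda'-\lambda$ and the types of the ends:

| Ends | $\Phi$ | Range of $j$ | Atoms | Down spins |
|---|---|---|---|---|
| both pinned | $P_j$ | $2,4,\dots$ | $j/2$ | 0 |
| mixed | $X_j$ | $3,5,\dots$ | $(j+3)/2$ | 1 |
| both unpinned | $U_j$ | $4,6,\dots$ | $j/2+3$ | 2 |

For even $h\ge4$, apply Lemma 3 to a mixed segment extended by one unit at each end:

$$X_{h-1}+X_{h+1}>P_h+U_h.\tag{12}$$

Now take $P_j$ and $U_{j'}$ with $j\ne j'$, and put $h=(j+j')/2$. Nest the shorter segment in the longer one, with odd offsets that are as equal as possible. This gives

$$P_j+U_{j'}>\begin{cases}2X_h,&h\text{ odd},\\X_{h-1}+X_{h+1},&h\text{ even}.\end{cases}\tag{13}$$

Define, for $q\ge6$,

$$Y_q=\begin{cases}2X_{q-3},&q\text{ even},\\P_{q-3}+U_{q-3},&q\text{ odd}.\end{cases}\tag{14}$$

The crystal labeled $q$ in the theorem has energy per atom

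$$e_q(H)=\kappa-H+\frac{4H+Y_q}{q}.\tag{15}$$

Eqs. (12) and (13) have two consequences. First, $P_j+U_{j'}>Y_{h+3}$ whenever $j\ne j'$. Second,

$$Y_{q-1}+Y_{q+1}>2Y_q\qquad(q\ge7).\tag{16}$$

For odd $q$ this is (12). For even $q$ it is the sum of (13) for the pairs $(j,j')=(q-4,q-2)$ and $(q-2,q-4)$.

Along the chain, segments of types $P$ and $U$ alternate, with any number of mixed segments in between. Pair each $P$ with the next $U$. Every such pair, and every mixed segment, has energy per atom at least $e_q$ for the corresponding $q$. Equality requires optimal positions and, for a pair, $j=j'$.

The energy per atom of the chain is an average of these values. Therefore

$$e_0(H)=\min\{e_D,\ \kappa-H,\ \inf_q e_q(H)\}.$$

When a single $e_q$ attains this minimum, all other units have zero frequency. The ground state is then the crystal $q$.

### G. Critical fields

The sequence $Y_q$ is bounded above, as we see by placing all monomers at $u=0$. It is bounded below because $F(x)\ge\kappa-2\kappa x$ and the stretches telescope. By (16) it decreases strictly to a limit $Y_\infty$, and $q(Y_q-Y_{q+1})\to0$.

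Equating $e_D$ with $e_6$, and $e_q$ with $e_{q+1}$ for $q\ge6$, gives

$$H_5=3(\kappa-e_D)+\frac{Y_6}{2},\qquad H_q=\frac{qY_{q+1}-(q+1)Y_q}{4},\qquad H_\infty=-\frac{Y_\infty}{4}.\tag{17}$$

For $q\ge7$,

$$H_q-H_{q-1}=\tfrac q4\,(Y_{q+1}-2Y_q+Y_{q-1})>0 .$$

So every $q\ge7$ has a plateau of positive width, and $H_q\to H_\infty$. For $H\ge H_\infty$ we have $4H+Y_q>0$ for all $q$, so the ferromagnet lies below every trimer crystal.

It remains to place $H_5$. It is positive because trimers have positive excess. The trial trimer of Sec. III D, with $F(0.73)<0.126$, gives $e_6(0.7)<e_D$, so $H_5<0.7$. Conversely, a trimer has $E\ge-3.502$ and every F bond costs at least $F(1)>0.073$. Hence

$$7e_7(0.7)\ge-7.004+0.219-2.1>7e_D .$$

Thus $e_7(0.7)>e_6(0.7)$, and $H_5<0.7<H_6$.

Finally, we estimate the rate of accumulation. At a monomer, $F''<3$ and $S'(u)/u>75$, so force balance gives $|u_i|\le(|u_{i-1}|+|u_{i+1}|)/27$. By the discrete maximum principle, displacements at distance $d$ from the nearest trimer are $O(26^{-d})$.

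Deleting a central monomer, whose bonds have stretches $x$ and $x'$, raises $\Phi$ by at most $\kappa(e^{-2x}-1)(e^{-2x'}-1)$. Since $d=q/4+O(1)$ there, $Y_q-Y_{q+2}=O(26^{-q/2})$. Therefore

$$4(H_\infty-H_q)=Y_q-Y_\infty+q(Y_q-Y_{q+1})=O(5^{-q}).$$

This completes the proof of the theorem. ∎

## IV. Physical picture

A dimer carries no magnetic moment, so the field can only be exploited by forming odd clusters. The cheapest of these is the trimer. Trimers do not mix with dimers, and the wire therefore jumps directly from $m=0$ to $m=1/3$. This confirms, at zero temperature, the first-order character suggested in Ref. [10].

At higher fields monomers enter between the trimers. The convex ferro potential makes the trimers repel each other, so they separate step by step, as in the scenario of Ref. [7].

The additional feature here is that a trimer is unstable against sliding. It moves until one end reaches the cell boundary, and its two ends then pull unequally on their neighbors. In Lemma 3, exchanging a pinned end for an unpinned one counts as half a lattice spacing. This is why an antipolar crystal appears between every two polar ones.

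The critical fields can be estimated by freezing the trimers at the trial shape of Sec. III D and the monomers at $u=0$. Eq. (17) then gives

$$H_5\approx0.69,\qquad H_6\approx2.14,\qquad H_7\approx2.3,\qquad H_\infty\approx2.47\quad\text{(eV)}.$$

These values are estimates and are not part of the theorem. They suggest that the plateau seen in Ref. [10] is the $1/3$ phase, and that the rise near 2 eV is the thermally rounded cascade. We have not tried to reproduce the discretized finite-chain curves of that work, which place the first step near 1 eV.

At $T>0$ every step is rounded, by Sec. II A. The free energy is concave in $H$ and tends to $e_0(H)$ as $T\to0$. The magnetization therefore converges to $1-4/q$ throughout the interior of the $q$-th plateau.

## V. Conclusions and Further Work

We have found the exact ground-state phase diagram of the IFK nanowire at its original parameters. It consists of a dimer crystal, infinitely many trimer crystals with $m=1-4/q$, and a wetting ferromagnet. The magnetization jumps at every $H_q$, and these fields accumulate at least exponentially fast at saturation. The reported second-order thermal transition is absent in the infinite chain.

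The pinning of the trimers relies on the coherence constraint, which is part of the model of Ref. [10]. For other parameters, trimers could sit inside their cells and transmit strain across themselves. The cascade might then refine into a devil's staircase, but we have not proved this. It also remains open which of these phases retain long-range order at positive temperature in two-dimensional films or arrays of coupled wires.
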